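\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\XX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}

\title{Generic identifiability of diffusions from finitely many population snapshots with applications to minimax estimation}
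\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a population of diffusing, dividing and dying particles on the $d$-dimensional torus, whose density is observed at finitely many prescribed times. We show that for a generic smooth model and $d\ge2$, $(d+1)(d+4)/2$ such snapshots determine the diffusion matrix, the drift and the growth rate. Uniqueness is global, the times are arbitrary, and the drift need not be linear or a gradient. The leading order $d^2/2$ cannot be improved. If the diffusion matrix is known, then $2d+2$ snapshots suffice. We deduce a Lipschitz stability estimate and the local minimax rate for recovering the model from samples.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\textbf{Inference from Population Snapshots.}
In many experiments a particle can be measured only once. In single-cell sequencing, for example, a measurement destroys the cell, and the data are samples from the population at a few times. A standard model lets each particle follow $dX_t=b(X_t)\,dt+\sqrt{2a(X_t)}\,dW_t$ and divide or die at the net rate $g(X_t)$. The expected density then solves
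\begin{equation}\label{eq:model}
\partial_t\rho=A\rho,\qquad A\rho=\nabla^2:(a\rho)-\nabla\cdot(b\rho)+g\rho,
\end{equation}
which we pose on the torus $\Omega=(\R/2\pi\Z)^d$. Given times $0=t_0<t_1<\dots<t_K$, the forward map is
\begin{equation}\label{eq:forward}
\cG(A,\rho_0)=(u_1,\dots,u_K),\qquad u_k=e^{t_kA}\rho_0 .
\end{equation}
We ask whether the $K+1$ \textit{snapshots} $\rho_0,u_1,\dots,u_K$ determine $a$, $b$ and $g$.

Two obstructions are well known. The first is that one density sees only part of the dynamics. If $\nabla\cdot v=0$, then adding $v/\rho$ to $b$ does not change $A\rho$, and transport can be traded against growth or noise in a similar way. Such ambiguities are discussed in \cite{W} as fundamental limits of snapshot data. The second is \textit{aliasing} \cite{HS}. If $t_k=kh$, then $\Delta$ and $\Delta+(2\pi/h)\partial_1$ produce the same snapshots from every $\rho_0$.

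Identifiability theorems have mostly avoided the first obstruction by restricting the drift, and the second by assuming that the whole curve $t\mapsto\rho_t$ is known. Gradient drifts with known noise are treated in \cite{HGJ} and \cite{LZKS}, and gradient drifts with an unknown constant diffusivity in \cite{G25}, which also discusses snapshots at random times. Linear drifts with additive noise are treated in \cite{G24}, where continuous observation is listed as a limitation caused by aliasing. Drifts with an acyclic causal structure are recovered from a steady state in \cite{SD}. In the PDE literature, data at a final time lead to Fredholm problems for single coefficients and to generic local well-posedness, see \cite{I} and \cite{CY}. We know of no global uniqueness theorem for a general drift from finitely many snapshots. We prove one here, by showing that both obstructions are exceptional.

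\medskip\noindent
\textbf{Two Inverse Problems.}
Expanding the derivatives in \eqref{eq:model} gives
\begin{equation}\label{eq:coeffs}
A=a:\nabla^2+c_1\cdot\nabla+c_0,\qquad c_1=2\,\nabla\!\cdot a-b,\qquad c_0=\nabla^2:a-\nabla\cdot b+g,
\end{equation}
so knowing $A$ is the same as knowing $(a,b,g)$. We treat two problems together, and index them by the order $\kappa$ of the unknown part of $A$.
\begin{itemize}
\item For $\kappa=1$, the matrix field $a$ is known, while $b$ and $g$ are unknown.
\item For $\kappa=2$, all of $a$, $b$ and $g$ are unknown.
\end{itemize}
The number of unknown scalar functions is $N=\binom{d+\kappa}{\kappa}$. We call $A$ \textit{conservative} if $g=A^*1$ vanishes. In that case \eqref{eq:model} is the Fokker--Planck equation of the diffusion.

\medskip\noindent
\textbf{Accumulation in Time.}
Our starting point is an idea of Jambhale \cite{J}, who recovers a scalar diffusivity from one solution $u$ of a reaction-diffusion equation, observed over a time interval. Subtracting two equations leaves the transport operator $h\mapsto\nabla\cdot(h\nabla u)$, which degenerates at the critical points of $u$. For a generic initial condition these points move, so the accumulated quantity $\int|\nabla u(t,x)|^2dt$ is bounded below, and this gives stability. See \cite{ABJN} for a related sum over eigenfunctions.

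In our setting the transport operator is $F\mapsto F\rho_t$, where $F=A'-A$ is the difference of two models. At a fixed time it has a kernel of dimension $N-1$ at \textit{every} point. We show that these kernels also move, and that for a generic initial density $N+d$ snapshots remove them. With continuous observation this would settle the matter, since $\sigma=\rho'-\rho$ solves
\begin{equation}\label{eq:subtract}
\partial_t\sigma=A'\sigma+F\rho .
\end{equation}
With snapshots, the term $\partial_t\sigma(t_k)$ is not observed. It is smoother than $F$, however, so accumulation confines the competitors $A'$ locally to finite-dimensional sets. Our main task is to show that a generic perturbation of $A$ destroys all of these competitors, including those far from $A$.

\begin{remark}
Several tools are borrowed. Reading the coefficients of an operator from the jets of sufficiently many solutions goes back to \cite{BU}, and Whitney-type counts for such families appear in \cite{AC}. Transversality for semi-Fredholm maps, verified by rapidly oscillating perturbations, is the method of Henry \cite{H}. Finite-dimensional analogues of our theorem are \cite{T} and \cite{S}.
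\end{remark}

\subsection{Notation}

We fix $\kappa\in\{1,2\}$ and an integer $r>d/2+2$. We write $H^j$ for the Sobolev spaces on $\Omega$ and use the same symbol for the norms of their finite products. The vector of all derivatives of $u$ of order at most $l$ is $J^lu$, so that $J^\kappa u(x)\in\R^N$. For a differential operator $Y$, the symbol $\|Y\|_{H^j}$ denotes the $H^j$-norm of its coefficients. We let $\cE^j$ be the space of operators $Eu=e\cdot J^\kappa u$ with $e\in H^j(\Omega,\R^N)$, and $\cE^\infty=\bigcap_j\cE^j$. The commutator is $[X,Y]=XY-YX$.

Let $A_\circ\rho=\nabla^2:(a_\circ\rho)$, where $a_\circ$ is smooth and positive definite. For $\kappa=1$ this is the known diffusion matrix. We let $\cA^j$ be the set of operators in $A_\circ+\cE^j$ whose matrix $a$ is positive definite everywhere. Parameters are pairs $\theta=(A,\rho_0)$, and we use the affine spaces
\[
\XX=(A_\circ+\cE^r)\times H^r,\qquad \cX=(A_\circ+\cE^\infty)\times C^\infty,\qquad \cX_0=\{\theta\in\cX:A^*1=0\}.
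\]
The last two carry the $C^\infty$ topology. The set of true parameters is the open set $\Theta=\{\theta\in\cX:a>0,\ \rho_0>0\}$. We do not normalise $\rho_0$, since its total mass plays no role in identifiability.

\begin{definition}
A subset of $\cX$ (or of $\cX_0$) is \textit{negligible} if it is covered by countably many closed sets, each of which is null for every Gaussian measure of full support on $\cX$ (or on $\cX_0$).
\end{definition}

Such closed sets have empty interior, so negligible sets are also meagre.

\subsection{Main results}

We first state two conditions on the snapshots of $\theta\in\Theta$. The first is our form of accumulation in time.

\begin{condition}[Accumulation]\label{con:acc}
There is a constant $c>0$ such that
\[
M(x):=\sum_{k=1}^K J^\kappa u_k(x)\,J^\kappa u_k(x)^T\ge cI\qquad\text{for all }x\in\Omega .
\]
\end{condition}

The second says that the snapshots contain some information beyond order $\kappa$.

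\begin{condition}[Non-degeneracy]\label{con:nondeg}
For every $x$ in a dense subset of $\Omega$, there is $u\in\Span(u_1,\dots,u_K)$ with $J^\kappa u(x)=0$ such that the tensor $T=\nabla^{\kappa+1}u(x)$ is non-zero. If $\kappa=2$, we further require that
\[
a(x):T\ne0\qquad\text{and}\qquad T(v,\cdot,\cdot)\neq0\ \text{ for all }v\ne0 .
\]
If $(\kappa,d)=(2,1)$, we also require that some element of the span vanishes at $x$ to order exactly four.
\end{condition}

Set $K_*=N+d$, except that $K_*=5$ when $(\kappa,d)=(2,1)$.

\begin{proposition}\label{prop:generic}
Let $K\ge K_*$. The parameters in $\Theta$ that violate Condition \ref{con:acc} or \ref{con:nondeg} form a negligible subset of $\cX$. Those among them that are conservative form a negligible subset of $\cX_0$.
\end{proposition}

We call $\theta=(A,\rho_0)\in\Theta$ \textit{regular} if it satisfies Condition \ref{con:acc} and the following hold.
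\begin{enumerate}[label=(\alph*)]
\item If $A'\in\cA^r$ and $\cG(A',\rho_0)=\cG(A,\rho_0)$, then $A'=A$.
\item The derivative of $\cG$ with respect to $A$ at $\theta$ is injective on $\cE^r$.
\end{enumerate}

\begin{theorem}[Identifiability]\label{thm:main}
Let $K\ge K_*$, and let $0<t_1<\dots<t_K$ be arbitrary. Then every $\theta\in\Theta$ outside a negligible subset of $\cX$ is regular. Likewise, every $\theta\in\Theta\cap\cX_0$ outside a negligible subset of $\cX_0$ is regular.
\end{theorem}

Counting the initial density, the theorem uses $2d+2$ snapshots when $\kappa=1$, and $(d+1)(d+4)/2$ snapshots when $\kappa=2$ and $d\ge2$. The competitor $A'$ need not be close to $A$, and it may have a growth term even when $A$ has none. The aliasing example shows that $A$ must be generic in general. Stationary solutions show that $\rho_0$ must be generic too.

The next result shows that for $\kappa=2$ the number of snapshots is optimal up to $O(d)$.

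\begin{theorem}[Necessary number of snapshots]\label{thm:lower}
Let $\kappa=2$ and $1\le K\le N-d$. There is a non-empty open subset of $\Theta$ in which every $(A,\rho_0)$ shares its snapshots with a continuum of smooth elliptic operators $A'$.
\end{theorem}

Finally we turn to estimation. We observe independent Poisson point processes on $\Omega$ with intensities $n\rho_0,nu_1,\dots,nu_K$. For an integer $s>r$ and $R>0$, set
\[
\Theta_R=\big\{(A,\rho_0)\in\XX:\ \|A-A_\circ\|_{H^s}+\|\rho_0\|_{H^{s+2}}\le R,\ \ a\ge R^{-1}I,\ \ \rho_0\ge R^{-1}\big\}.
\]

\begin{theorem}[Minimax rate]\label{thm:rate}
Let $\theta_*$ be regular, and let $R$ be so large that the inequalities defining $\Theta_R$ are strict at $\theta_*$. For all small $\delta>0$, the set $\mathcal U=\{\theta\in\Theta_R:\|\theta-\theta_*\|_{\XX}\le\delta\}$ satisfies
\[
\inf_{\hat A}\ \sup_{\theta\in\mathcal U}\ \E_\theta\|\hat A-A\|_{L^2}\asymp n^{-s/(2s+4+d)}\qquad\text{as }n\to\infty .
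\]
The upper bound is attained by an estimator that does not depend on $\theta_*$ or $\delta$.
\end{theorem}

\subsection{Summary of the Contributions}

We show that a number of snapshots depending only on the dimension identifies a generic diffusion with growth, see Theorem \ref{thm:main} and \S\ref{sec:ident}. The new step is Lemma \ref{lem:osc}. It constructs perturbations of the true model that no competitor can follow. We also show that the number of snapshots is optimal to leading order when $\kappa=2$, see Theorem \ref{thm:lower}. In \S\ref{sec:appl} we derive Lipschitz stability and the minimax rate.

The results are generic, and they give no test for deciding whether a given model is regular. We do not determine the exact threshold for $K$, and we do not treat non-compact state spaces.

\section{Identifiability Result}\label{sec:ident}

The auxiliary statements of this section are proved in \S\ref{sec:proofsident}.

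\subsection{Stability for the transport operator}

For $\theta=(A,\rho_0)\in\Theta$, write $\rho_t=e^{tA}\rho_0$. For a differential operator $Y$ of any order, define $\cD_\theta Y=(\cD_{\theta,k}Y)_{k=1}^K$ by
\[
\cD_{\theta,k}Y=\int_0^{t_k}e^{(t_k-t)A}\,Y\rho_t\,dt .
\]
On $\cE^r$, this is the derivative of $\cG$ with respect to $A$. By Lemma \ref{lem:duhamel}, for every integer $j\ge0$,
\begin{equation}\label{eq:gain}
\|\cD_{\theta,k}Y\|_{H^{j+2}}+\|A\cD_{\theta,k}Y+Yu_k\|_{H^{j+2}}\le C\|Y\|_{H^j},
\end{equation}
where $C$ depends on $\theta$, $j$ and the order of $Y$. Hence $-A\cD_{\theta,k}$ equals the transport operator $Y\mapsto Yu_k$ up to an operator that is compact on $H^j$.

\begin{lemma}\label{lem:transport}
Let $\theta\in\Theta$ satisfy Condition \ref{con:acc}, and let $j\ge0$ be an integer.
\begin{enumerate}[label=(\alph*)]
\item If $E\in\cE^0$ and $Eu_k\in H^j$ for all $k$, then $\|E\|_{H^j}\le C\sum_k\|Eu_k\|_{H^j}$.
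\item The map $\cD_\theta:\cE^j\to(H^{j+2})^K$ has closed range and finite-dimensional kernel. The kernel lies in $\cE^\infty$.
\item If $A'\in\cA^r$ and $\cG(A',\rho_0)=\cG(\theta)$, then $A'$ has smooth coefficients.
\end{enumerate}
\end{lemma}

\subsection{Construction of Transversal Directions}

Properties (a) and (b) in the definition of regularity can be handled together. Set
\[
\Phi^1(\theta,F)=\cG(A+F,\rho_0)-\cG(A,\rho_0),\qquad \Phi^0(\theta,F)=D_A\cG(\theta)[F].
\]
For $\epsilon\in\{0,1\}$, put $A'=A+\epsilon F$. By Appendix \ref{sec:pde}, $\Phi^\epsilon$ is an analytic map into $(H^{r+2})^K$ on the open subset of $\XX\times\cE^r$ where $A$ and $A'$ are elliptic. Moreover $\Phi^\epsilon(\theta,F)=(\sigma_{t_k})_{k=1}^K$, where $\sigma$ solves \eqref{eq:subtract} with $\sigma_0=0$. Note that $\rho'=\rho+\epsilon\sigma$ solves $\partial_t\rho'=A'\rho'$.

We call $(\theta,F)$ a \textit{coincidence} if $\theta\in\Theta$ satisfies Conditions \ref{con:acc} and \ref{con:nondeg}, $F\ne0$, and $\Phi^\epsilon(\theta,F)=0$. We must show that the parameters $\theta$ admitting a coincidence are negligible. We begin by excluding changes of the time scale.

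\begin{lemma}\label{lem:trivial}
At a coincidence, $F$ is smooth and is not of the form $qA+m$ with constants $q,m$.
\end{lemma}

At a coincidence the parameter $\theta'=(A',\rho_0)$ therefore lies in $\Theta$ and has the same snapshots as $\theta$. We write $\cD'=\cD_{\theta'}$. Differentiating \eqref{eq:subtract} in $F$ shows that
\[
D_F\Phi^\epsilon=\cD'|_{\cE^r}.
\]
By Lemma \ref{lem:transport}, this operator has finite-dimensional kernel and closed range. We denote the range by $\cR$. It consists of the first-order changes that the competitor can absorb.

We next compute the effect of conjugating the true model by a differential operator. From here on we complexify all spaces, which does not alter ranks.

\begin{lemma}\label{lem:comm}
Let $(\theta,F)$ be a coincidence. Let $X$ be a differential operator with smooth coefficients, and write $[A,X]=E+S$ with $E\in\cE^\infty$. Then
\[
\big\|D_\theta\Phi^\epsilon[E,-X\rho_0]+\cD'[F,X]\big\|_{H^{r+2}}\le C\|S\|_{H^{r+4}},
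\]
where $C$ depends on $X$ only through its order.
\end{lemma}

We thus look for $X$ such that $[A,X]$ has order at most $\kappa$ up to a small error, while $[F,X]$ does not.

\begin{lemma}\label{lem:osc}
Let $(\theta,F)$ be a coincidence. There are $\xi\in\Z^d\setminus\{0\}$, an integer $j_0\le4$, and smooth differential operators $Y_0,\dots,Y_{10}$ and $X_\lambda$, $\lambda\in\N$, of bounded order, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $[A,X_\lambda]=E_\lambda+S_\lambda$, where $E_\lambda\in\cE^\infty$ and $\|S_\lambda\|_{H^{r+4}}=O(\lambda^{r-5})$.
\item $[F,X_\lambda]=e^{i\lambda\xi\cdot x}\sum_{j=0}^{10}(i\lambda)^{-j}Y_j$, and $Y_j\in\cE^\infty$ for $j<j_0$.
\item There are $x_0\in\Omega$ and $u\in\Span(u_1,\dots,u_K)$ with $J^\kappa u(x_0)=0$ and $Y_{j_0}u(x_0)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:rank}
At a coincidence, the image of the smooth directions under $D_\theta\Phi^\epsilon$ has infinite dimension modulo $\cR$. If $\theta\in\cX_0$, the same holds for the directions tangent to $\cX_0$.
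\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $\epsilon\in\{0,1\}$. We apply Theorem \ref{thm:transv} to $\Phi^\epsilon$, with $\mathbb Y=\cE^r$ and with $\mathcal C$ the set of coincidences. Its hypothesis (i) is Lemma \ref{lem:transport}(b) for $\theta'$, and its hypothesis (ii) follows from Proposition \ref{prop:rank}. Hence the parameters admitting a coincidence are negligible in $\cX$. The same argument shows that the conservative ones are negligible in $\cX_0$.

Discard these sets for $\epsilon=0,1$, together with the set from Proposition \ref{prop:generic}. Every remaining $\theta$ satisfies Condition \ref{con:acc}, and $\Phi^\epsilon(\theta,F)=0$ forces $F=0$. For $\epsilon=1$ this is property (a), and for $\epsilon=0$ it is property (b). \qed

\section{Applications to Snapshot Data}\label{sec:appl}

The proofs for this section are given in \S\ref{sec:proofsappl}.

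\subsection{Backward stability}

In the next estimate only one of the two parameters has to be near $\theta_*$. We write $u_0=\rho_0$, and $u_k'$ for the snapshots of $\theta'$.

\begin{proposition}\label{prop:stab}
In the setting of Theorem \ref{thm:rate}, there are $\delta,C>0$ such that
\[
\|A-A'\|_{L^2}\le C\sum_{k=0}^K\|u_k-u_k'\|_{H^2}\qquad\text{for all }\theta\in\mathcal U,\ \theta'\in\Theta_R .
\]
\end{proposition}

\subsection{Construction of the Estimator}

Let $X_{k,1},X_{k,2},\dots$ be the points observed at time $t_k$, and let $L=\lceil n^{1/(2s+4+d)}\rceil$. Define
\[
\hat u_k(x)=\frac{1}{(2\pi)^dn}\sum_{\xi\in\Z^d,\,|\xi|\le L}\ \sum_l e^{i\xi\cdot(x-X_{k,l})}.
\]
The set $\Theta_R$ is compact in $\XX$, and $\cG$ is continuous on it. We may therefore choose a measurable minimiser
\begin{equation}\label{eq:estimator}
(\hat A,\hat\rho_0)\in\operatorname*{arg\,min}_{\theta'\in\Theta_R}\ \sum_{k=0}^K\|\hat u_k-u_k'\|_{H^2}.
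\end{equation}
This is the estimator of Theorem \ref{thm:rate}.

\begin{remark}
Both $\hat A$ and $A$ are bounded in $H^s$. Interpolation therefore gives the rate $n^{-(s-j)/(2s+4+d)}$ in $H^j$ for $0\le j\le s$, and \eqref{eq:coeffs} converts this into rates for $b$ and $g$. For $d\ge2$, the lower bound uses only divergence-free changes of the drift. The rate is thus already forced by the rotational part of the dynamics.
\end{remark}

\appendix

\section{Technical Results}

\subsection{A transversality theorem}

The following is a measure-theoretic variant of the transversality theorem in \cite{H}. We use two facts about a Gaussian measure $\gamma$ of full support on a separable Fr\'echet space, see \cite{B}. Its Cameron--Martin space is dense, and $\gamma$ is equivalent to its translates by Cameron--Martin vectors. By Fubini's theorem, a Borel set is then $\gamma$-null if it meets every translate of a fixed finite-dimensional subspace of the Cameron--Martin space in a Lebesgue null set.

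\begin{theorem}\label{thm:transv}
Let $\cX'$ be $\cX$ or $\cX_0$, and let $\mathbb Y$ and $\mathbb W$ be separable Hilbert spaces. Let $\Phi$ be a $C^1$ map from an open subset of $\XX\times\mathbb Y$ to $\mathbb W$, and let $\mathcal C\subseteq\Phi^{-1}(0)\cap(\cX'\times\mathbb Y)$. Suppose that at each point of $\mathcal C$:
\begin{enumerate}[label=(\roman*)]
\item $D_y\Phi$ has closed range and a kernel of finite dimension $m$;
\item the image under $D_\theta\Phi$ of the directions tangent to $\cX'$ has dimension greater than $m$ modulo the range of $D_y\Phi$.
\end{enumerate}
Then the projection of $\mathcal C$ to $\cX'$ is negligible.
\end{theorem}

\begin{proof}
Fix a point of $\mathcal C$, and let $\Pi$ be the orthogonal projection onto $\ker D_y\Phi$ there. By (ii), there is a space $V$ of tangent directions, of dimension $m+1$, on which $D_\theta\Phi$ is injective modulo the range of $D_y\Phi$. The map $(v,y)\mapsto(D\Phi[v,y],\Pi y)$ on $V\times\mathbb Y$ is injective and has closed range, so it is bounded below. Since $D\Phi$ is bounded, all directions $(h,y)$ in $\XX\times\mathbb Y$ satisfy
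\[
\|h\|+\|y\|\le C\big(\|D\Phi[h,y]\|+\|\Pi y\|+\dist(h,V)\big).
\]
As $\Phi$ is $C^1$, there is a closed ball $B$ around our point in which any two zeros of $\Phi$ satisfy
\begin{equation}\label{eq:graph}
\|\theta_1-\theta_2\|+\|y_1-y_2\|\le2C\big(\|\Pi(y_1-y_2)\|+\dist(\theta_1-\theta_2,V)\big).
\end{equation}

Let $Z$ be the projection of $\Phi^{-1}(0)\cap B$ to $\XX$. This set is closed. Indeed, if $\theta_l$ converges, then $\Pi y_l$ converges along a subsequence, and \eqref{eq:graph} shows that $y_l$ is Cauchy along it.

Now let $\gamma$ be a Gaussian measure of full support on $\cX'$. Choose a subspace $V'$ of its Cameron--Martin space, of dimension $m+1$, so close to $V$ that $\dist(v,V)\le\|v\|/(4C)$ on $V'$. If $\theta_1-\theta_2\in V'$, then \eqref{eq:graph} gives $\|\theta_1-\theta_2\|\le4C\|\Pi(y_1-y_2)\|$. So $Z$ meets each translate of $V'$ in a Lipschitz image of a subset of $\R^m$, which is Lebesgue null in dimension $m+1$. Hence $\gamma(Z\cap\cX')=0$. By separability, the interiors of countably many such balls cover $\mathcal C$.
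\end{proof}

By working in charts, we may also take $\mathbb Y$ to be a finite-dimensional manifold. If moreover $\mathbb W$ is finite-dimensional and $D_\theta\Phi$ is onto, then (ii) reduces to $\dim\mathbb W>\dim\mathbb Y$.

\section{Verifying Conditions \ref{con:acc} and \ref{con:nondeg}}\label{sec:verify}

At a fixed point, the jets of different snapshots can be prescribed independently.

\begin{lemma}\label{lem:jets}
Let $A$ be smooth and elliptic, $x\in\Omega$ and $l\ge0$. The linear map $\rho_0\mapsto(J^lu_k(x))_{k=1}^K$ on $C^\infty$ is onto.
\end{lemma}

\begin{proof}
Otherwise there are distributions $\mu_k$ supported at $x$, not all zero, with $\sum_ke^{t_kA^*}\mu_k=0$. Let $k$ be the first index with $\mu_k\ne0$. An analytic semigroup consists of injective operators, so
\[
\mu_k=-\sum_{k'>k}e^{(t_{k'}-t_k)A^*}\mu_{k'} .
\]
The right-hand side is smooth. A smooth function supported at a point vanishes, which is a contradiction.
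\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Condition \ref{con:acc} fails exactly when
\[
\Phi(\theta,x,\eta)=\big(\eta\cdot J^\kappa u_k(x)\big)_{k=1}^K
\]
vanishes for some $(x,\eta)\in\Omega\times S^{N-1}$. This map is $C^1$, because $H^{r+2}\subseteq C^4$. By Lemma \ref{lem:jets}, its derivative in $\rho_0$ is onto $\R^K$. Since $K>d+N-1$, Theorem \ref{thm:transv} applies.

For Condition \ref{con:nondeg}, it suffices to treat one point $x$ and then take a union over a countable dense set. Let $\eta_1,\dots,\eta_{N+1}$ be the signed maximal minors of the matrix with columns $J^\kappa u_1(x),\dots,J^\kappa u_{N+1}(x)$. Then $u=\sum_k\eta_ku_k$ satisfies $J^\kappa u(x)=0$. The tensor $T=\nabla^{\kappa+1}u(x)$ is a polynomial in the jets of the $u_k$, and it takes every value as these jets vary. Set
\[
P=|T|^2\ \text{ if }\kappa=1,\qquad P=|a(x):T|^2\det\Big(\sum_{j,l}T_{ijl}T_{i'jl}\Big)_{i,i'}\ \text{ if }\kappa=2 .
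\]
If $(\kappa,d)=(2,1)$, multiply $P$ by the Wronskian of $u_1,\dots,u_5$ at $x$. The requirement at $x$ holds whenever $P\ne0$.

Now $P$ is a non-zero polynomial in $\Lambda(\theta)=(a(x),(J^4u_k(x))_k)$, where $a(x)$ is omitted if $\kappa=1$. For $\kappa=2$ this is seen by taking $a(x)=I$ and $T=\sum_ie_i^{\otimes3}$. The derivative of $\Lambda$ is onto, along both $\cX$ and $\cX_0$. Indeed, $a(x)$ can be varied by adding the conservative operator $\nabla^2:(\alpha\,\cdot)$, and the jets can then be adjusted by Lemma \ref{lem:jets}. At each zero of $P$, one of the finitely many polynomials $Q=\partial^\beta P$ satisfies $Q=0$ and $\nabla Q\ne0$. We conclude by applying Theorem \ref{thm:transv} to each $Q\circ\Lambda$, with $\mathbb Y=\{0\}$.
\end{proof}

\section{Proofs}

\subsection{Proofs for \S\ref{sec:ident}}\label{sec:proofsident}

\subsubsection{Proof of Lemma \ref{lem:transport}}

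The coefficient vector of $E$ is
\[
e=M^{-1}\sum_k(Eu_k)\,J^\kappa u_k ,
\]
and $M^{-1}$ is smooth. This proves (a). Combining (a) with \eqref{eq:gain} gives
\[
\|E\|_{H^j}\le C\|\cD_\theta E\|_{H^{j+2}}+C\sum_k\|A\cD_{\theta,k}E+Eu_k\|_{H^j},
\]
where the last terms are norms of compact operators applied to $E$. Hence $\cD_\theta$ has closed range and finite-dimensional kernel. If $E\in\cE^j$ lies in the kernel, then $Eu_k\in H^{j+2}$ by \eqref{eq:gain}, so $E\in\cE^{j+2}$ by (a). Iterating proves (b).

For (c), suppose that $A'\in\cA^j$ with $j\ge r$. By \eqref{eq:contour}, the function $A'u_k=\partial_te^{tA'}\rho_0|_{t=t_k}$ lies in $H^{j+2}$. Hence $(A'-A)u_k\in H^{j+2}$, and (a) gives $A'\in\cA^{j+2}$. Again we iterate. \qed

\subsubsection{Proof of Lemma \ref{lem:trivial}}

Smoothness follows from Lemma \ref{lem:transport}(b) and (c). Suppose that $F=qA+m$ with constants $q,m$.

If $\epsilon=0$, then $\sigma_t=tF\rho_t$. So $Fu_k=0$ for all $k$, and $F=0$ by Lemma \ref{lem:transport}(a).

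If $\epsilon=1$, then $1+q>0$ by ellipticity, and $e^{mt_1}\rho_{(1+q)t_1}=\rho_{t_1}$. For $q=0$ this gives $m=0$, so again $F=0$. For $q\ne0$, put $t=\min(1,1+q)\,t_1$ and $h=|q|t_1$. Then $\rho_t$ is a positive eigenfunction of $e^{hA}$, and hence so is each $u_k=e^{(t_k-t)A}\rho_t$. The operator $e^{hA}$ is compact and strongly positive. By the Krein--Rutman theorem, its positive eigenfunction is unique up to a scalar. So the $u_k$ are proportional, which contradicts Condition \ref{con:acc}. \qed

\subsubsection{Proof of Lemma \ref{lem:comm}}

Let $\tilde\rho$ and $\tilde\sigma$ be the derivatives of $\rho$ and $\sigma$ in the direction $(E,-X\rho_0)$, with $F$ held fixed. They solve
\begin{align*}
(\partial_t-A)\tilde\rho&=E\rho, & \tilde\rho_0&=-X\rho_0,\\
(\partial_t-A')\tilde\sigma&=E\sigma+F\tilde\rho, & \tilde\sigma_0&=0 .
\end{align*}
We also have
\begin{align*}
(\partial_t-A)X\rho&=-(E+S)\rho,\\
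(\partial_t-A')X\sigma&=-(E+S)\sigma-\epsilon[F,X]\sigma+XF\rho .
\end{align*}
Thus $v=\tilde\rho+X\rho$ and $w=\tilde\sigma+X\sigma$ vanish at time zero. Using $\rho'=\rho+\epsilon\sigma$, we find
\[
(\partial_t-A)v=-S\rho,\qquad(\partial_t-A')w=-[F,X]\rho'-S\sigma+Fv .
\]
The first equation gives $\sup_{t\le t_K}\|v_t\|_{H^{r+4}}\le C\|S\|_{H^{r+4}}$. Duhamel's formula for the second then gives
\[
\|(w_{t_k})_k+\cD'[F,X]\|_{H^{r+2}}\le C\|S\|_{H^{r+4}} .
\]
Finally $w_{t_k}=\tilde\sigma_{t_k}$, because $\sigma_{t_k}=0$ at a coincidence. \qed

\subsubsection{Proof of Lemma \ref{lem:osc}}

\textbf{Step 1: The operators $X_\lambda$.}
We form principal symbols by replacing $\nabla$ with $\zeta\in\R^d$. Let $\xi\in\Z^d\setminus\{0\}$, and let $\alpha(\zeta)$ be a homogeneous polynomial of degree $\kappa$ with constant real coefficients. Both will be chosen in Step 2. Put
\[
\tau=i\lambda,\qquad p=\xi\cdot a\xi>0,\qquad \ell(\zeta)=(a\xi\cdot\zeta)/p,\qquad A^{(1)}=2a\xi\cdot\nabla+c_1\cdot\xi .
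\]
For any differential operator $P$,
\begin{equation}\label{eq:conj}
[A,e^{\tau\xi\cdot x}P]=e^{\tau\xi\cdot x}\big(\tau^2pP+\tau A^{(1)}P+[A,P]\big).
\end{equation}
Define $P_j=0$ for $j<0$, and
\[
pP_0=\alpha(\nabla),\qquad pP_j=-A^{(1)}P_{j-1}-[A,P_{j-2}]\quad(1\le j\le8).
\]
By induction, $P_j$ has order at most $j+\kappa$, and its symbol of that order is
\begin{equation}\label{eq:symbols}
\pi_j(\zeta)=p^{-1}\alpha(\zeta)\,(-2\ell(\zeta))^j .
\end{equation}
Here we used that $[A,P_{j-2}]$ has order at most $j+\kappa-1$. We set
\[
X_\lambda=e^{\tau\xi\cdot x}\sum_{j=0}^8\tau^{-2-j}P_j,\qquad E_\lambda=e^{\tau\xi\cdot x}\alpha(\nabla).
\]
By \eqref{eq:conj}, the remainder $S_\lambda=[A,X_\lambda]-E_\lambda$ contains only the powers $\tau^{-9}$ and $\tau^{-10}$. This proves (a).

Write $F=f_2:\nabla^2+f_1\cdot\nabla+f_0$. The analogue of \eqref{eq:conj} for $F$ gives the expansion in (b), with
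\begin{equation}\label{eq:Yj}
Y_j=(\xi\cdot f_2\xi)P_j+(2f_2\xi\cdot\nabla+f_1\cdot\xi)P_{j-1}+[F,P_{j-2}],
\end{equation}
where $P_9=P_{10}=0$.

\textbf{Step 2: The choice of $\xi$, $\alpha$ and $j_0$.}
We will take $x_0$ from the dense set in Condition \ref{con:nondeg}, with the corresponding $u$ and $T$. If $Y$ has order at most $\kappa+1$, then $Yu(x_0)$ is the pairing of its symbol of order $\kappa+1$ at $x_0$ with $T$. By Lemma \ref{lem:trivial}, one of the following three cases occurs.

\smallskip\noindent
\textit{Case 1: $f_2(x)$ is not a multiple of $a(x)$ for some $x$.}
Then $\kappa=2$, and we can choose $x_0$ to be such a point. The operator $Y_0$ has order at most $2$. By \eqref{eq:symbols} and \eqref{eq:Yj}, the cubic symbol of $Y_1$ is
\[
2p^{-1}\alpha(\zeta)\,(v\cdot\zeta),\qquad v=f_2\xi-\frac{\xi\cdot f_2\xi}{p}\,a\xi .
\]
If $v(x_0)$ vanished for every $\xi\in\Z^d\setminus\{0\}$, then every such $\xi$ would be an eigenvector of $a^{-1}f_2$ at $x_0$, and this matrix would be scalar. So we can choose $\xi$ with $v(x_0)\ne0$. Since $T(v,\cdot,\cdot)\ne0$, some $\alpha$ gives $Y_1u(x_0)\ne0$. We take $j_0=1$.

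\smallskip
In the remaining cases $F=qA+V\cdot\nabla+m$ with smooth $q,V,m$, and $q=0$ if $\kappa=1$. We have $[qA,X]=q[A,X]+[q,X]A$. Hence $Y_0=q\,\alpha(\nabla)$ and
\begin{equation}\label{eq:Yj2}
Y_j=[q,P_{j-2}]A+(V\cdot\xi)P_{j-1}+[V\cdot\nabla+m,P_{j-2}]\qquad(1\le j\le8).
\end{equation}
In particular $Y_0,Y_1\in\cE^\infty$. Recall that for a function $q$, the commutator $[q,P_j]$ has order at most $j+\kappa-1$, with symbol $-\nabla q\cdot\partial_\zeta\pi_j$.

\smallskip\noindent
\textit{Case 2: $\nabla q$ and $V$ do not both vanish identically.}
By \eqref{eq:Yj2}, $Y_2$ has order at most $\kappa+1$, with symbol
\begin{equation}\label{eq:Y2}
-p^{-1}\big\{(\nabla q\cdot\partial_\zeta\alpha)(\zeta\cdot a\zeta)+2(V\cdot\xi)\,\alpha(\zeta)\ell(\zeta)\big\}.
\end{equation}

Suppose first that $\kappa=1$, so that $\alpha(\zeta)=\alpha\cdot\zeta$. Choose $x_0$ with $V(x_0)\ne0$. Then
\[
Y_2u(x_0)=-2p^{-2}(V\cdot\xi)\,T(\alpha,a\xi).
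\]
Since $T\neq0$, for a suitable $\alpha$ both linear forms in $\xi$ are non-zero. Their product is then non-zero at some $\xi\in\Z^d$, and we take $j_0=2$.

Suppose next that $\kappa=2$ and $d\ge2$, so that $\alpha(\zeta)=\zeta\cdot\alpha\zeta$ for a symmetric matrix $\alpha$. Choose $x_0$ with $(\nabla q,V)(x_0)\ne0$. Then
\[
-\tfrac12p^2\,Y_2u(x_0)=\big(\nabla q\cdot\alpha\,(a:T)\big)\,(\xi\cdot a\xi)+(V\cdot\xi)\,\big(\alpha:T(a\xi,\cdot,\cdot)\big).
\]
Assume that this polynomial in $\xi$ vanishes on $\Z^d$, and hence on $\R^d$, for every $\alpha$. Taking $\xi\ne0$ orthogonal to $V$ shows that $\nabla q\cdot\alpha\,(a:T)=0$ for every $\alpha$. As $a:T\ne0$, we get $\nabla q(x_0)=0$. The second term must then vanish identically, so $V(x_0)=0$ because $T\ne0$. This contradicts the choice of $x_0$. Hence some $\xi$ and $\alpha$ work, and we take $j_0=2$.

Finally, let $\kappa=2$ and $d=1$. Take $\xi=1$ and $\alpha(\zeta)=\zeta^2$, so that $p=a$ and $\ell(\zeta)=\zeta$. The symbol \eqref{eq:Y2} equals $-2a^{-1}(aq'+V)\zeta^3$. If $aq'+V\not\equiv0$, we take $j_0=2$. Otherwise $Y_2\in\cE^\infty$ and $q'\not\equiv0$. By \eqref{eq:Yj2}, $Y_3$ then has order at most $4$, with symbol
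\[
a^{-1}(6aq'+4V)\zeta^4=2q'\zeta^4 .
\]
We take $j_0=3$, choose $x_0$ with $q'(x_0)\ne0$, and let $u$ be the function that vanishes there to order exactly four.

\smallskip\noindent
\textit{Case 3: $q$ is constant, $V=0$, and $m$ is not constant.}
Now $Y_j=[m,P_{j-2}]$ for $1\le j\le8$. So $Y_j\in\cE^\infty$ for $j\le3$, while $Y_4$ has order at most $\kappa+1$, with symbol
\[
-4p^{-3}\,\nabla m\cdot\partial_\zeta\big[\alpha(\zeta)(a\xi\cdot\zeta)^2\big].
\]
Choose $x_0$ with $\nabla m(x_0)\ne0$. As $\alpha$ and $\xi$ vary, the polynomials in brackets span all forms of degree $\kappa+2$. The operator $\nabla m(x_0)\cdot\partial_\zeta$ maps these onto the forms of degree $\kappa+1$. Since $T\ne0$, some choice gives $Y_4u(x_0)\ne0$, and we take $j_0=4$. \qed

\subsubsection{Proof of Proposition \ref{prop:rank}}

\textbf{Step 1: All smooth directions.}
Let $Q$ be the orthogonal projection of $(H^{r+2})^K$ onto $\cR^\perp$. In the notation of Lemma \ref{lem:osc}, put
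\[
Z_\lambda=\lambda^{-r}e^{i\lambda\xi\cdot x}Y_{j_0},\qquad y_\lambda=\cD'Z_\lambda .
\]
The coefficients of $Z_\lambda$ tend weakly to zero in $H^r$. By \eqref{eq:gain}, $y_\lambda$ tends weakly to zero in $(H^{r+2})^K$. Lemmas \ref{lem:comm} and \ref{lem:osc} give
\begin{equation}\label{eq:leading}
(i\lambda)^{j_0}\lambda^{-r}\,Q\,D_\theta\Phi^\epsilon[E_\lambda,-X_\lambda\rho_0]=-Qy_\lambda+O(\lambda^{-1}).
\end{equation}
Indeed, the terms with $j<j_0$ lie in $\cR$. The terms with $j>j_0$ are $O(\lambda^{-1})$ by \eqref{eq:gain}, and the contribution of $S_\lambda$ is $O(\lambda^{j_0-5})$.

Suppose that the claim fails. Then the left-hand side of \eqref{eq:leading} stays in a fixed finite-dimensional space. It tends weakly to zero, so it tends to zero in norm, and hence $Qy_\lambda\to0$. Since $\cR$ is closed, $\cD':\cE^r\to\cR$ has a bounded linear right inverse. Applying it to $y_\lambda-Qy_\lambda$ yields $F_\lambda\in\cE^r$ with
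\[
F_\lambda\rightharpoonup0,\qquad\|\cD'(Z_\lambda-F_\lambda)\|_{H^{r+2}}\to0 .
\]
By \eqref{eq:gain} for $\theta'$, the map $Y\mapsto A'\cD'_kY+Yu_k$ is compact into $H^r$ on operators of a fixed order. It follows that
\begin{equation}\label{eq:strong}
\|(Z_\lambda-F_\lambda)u_k\|_{H^r}\to0\qquad\text{for }k=1,\dots,K .
\end{equation}

Write the function from Lemma \ref{lem:osc}(c) as $u=\sum_k\bar\eta_ku_k$. Let $\eta(x)$ be the orthogonal projection of $\bar\eta\in\R^K$ onto the subspace
\[
\Big\{\eta\in\R^K:\sum_k\eta_kJ^\kappa u_k(x)=0\Big\}.
\]
By Condition \ref{con:acc} this subspace has constant dimension, so $\eta(x)$ is smooth in $x$. Also $\eta(x_0)=\bar\eta$. Hence $\sum_k\eta_kF_\lambda u_k=0$, while the smooth function $\psi=\sum_k\eta_kY_{j_0}u_k$ is non-zero at $x_0$. Multiplying \eqref{eq:strong} by $\eta_k$ and summing gives $\|\lambda^{-r}e^{i\lambda\xi\cdot x}\psi\|_{H^r}\to0$. This is impossible, since $\xi\ne0$ and $\psi\not\equiv0$.

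\textbf{Step 2: Conservative directions.}
Let $A^*1=0$, $\phi\in C^\infty$ and $\mu\in\R$. For $h\in\R$, replace $(A,\rho_0,F)$ by
\[
\big(e^{-h\phi}Ae^{h\phi}+h\mu,\ \ e^{-h\phi}\rho_0,\ \ e^{-h\phi}Fe^{h\phi}\big).
\]
This multiplies $\sigma_t$ by $e^{h(\mu t-\phi)}$, so it preserves the equation $\Phi^\epsilon=0$. Differentiating at $h=0$ gives
\[
D_\theta\Phi^\epsilon\big[[A,\phi]+\mu,\,-\phi\rho_0\big]=-\cD'[F,\phi]\in\cR .
\]
Note that $[A,\phi]+\mu\in\cE^\infty$ and $([A,\phi]+\mu)^*1=\mu-A^*\phi$. By the Fredholm alternative, the range of $A^*$ on $C^\infty$ consists of the functions that integrate to zero against the invariant density. Hence every smooth function has the form $\mu-A^*\phi$. Every smooth direction therefore differs from a direction tangent to $\cX_0$ by one that is mapped into $\cR$, and the claim follows from Step 1. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

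Let $\mathcal O\subseteq\XX$ be the open set on which $a>0$, $\rho_0>0$, and the vectors $J^2u_1(x),\dots,J^2u_K(x)$ are linearly independent at every $x$. Apply Theorem \ref{thm:transv} and Lemma \ref{lem:jets} to the map $\sum_k\eta_kJ^2u_k(x)$, with $(x,\eta)\in\Omega\times S^{K-1}$. Since $N>d+K-1$, the set $\mathcal O\cap\Theta$ is non-empty.

For $\theta\in\mathcal O\cap\Theta$ and $h\in(H^r)^K$, let $Bh\in\cE^r$ be the unique operator that satisfies $(Bh)u_k=h_k$ and whose coefficient vector lies pointwise in the span of the $J^2u_k$. For large $\omega$, the map $\omega-A:H^{r+2}\to H^r$ is an isomorphism. By \eqref{eq:gain}, $(\omega-A)\cD_\theta B$ is the identity plus a compact operator. So $\cD_\theta B$ is Fredholm of index zero.

Let $m<\infty$ be the minimum over $\mathcal O$ of the codimension of the range of $D_A\cG$. The set on which this minimum is attained is open in $\XX$. It therefore meets $\Theta$ in a non-empty open set. Fix $\theta=(A,\rho_0)$ in this set.

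The space $\cE^r$ is the direct sum of the range of $B$ and of $\{E:Eu_k=0\text{ for all }k\}$. The second summand is non-trivial because $K<N$, and its smooth elements are dense in it. We can thus choose a finite-dimensional space $W\ne\{0\}$ of smooth elements of this summand such that $\cD_\theta$ has the same range on $B(H^r)^K\oplus W$ as on $\cE^r$.

Near the origin, the map
\[
(H^r)^K\times W\ni(h,w)\mapsto\cG(A+Bh+w,\rho_0)
\]
is Fredholm of index $\dim W$. The corank of its derivative is at most $m$ by semicontinuity, and at least $m$ by minimality. By the constant rank theorem, its level set through the origin is locally a manifold of dimension $\dim W+m\ge1$.

It remains to check that each $A'=A+Bh+w$ in this level set is smooth. If $A'\in\cA^j$ with $j\geq r$, then $h_k=(A'-A)u_k\in H^{j+2}$, as in the proof of Lemma \ref{lem:transport}(c). Since $w$ is smooth, $A'\in\cA^{j+2}$, and we iterate. \qed

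\subsection{Proofs for \S\ref{sec:appl}}\label{sec:proofsappl}

\subsubsection{Proof of Proposition \ref{prop:stab}}

Suppose that the claim fails. Then there are $\theta_l,\theta_l'\in\Theta_R$ with $\theta_l\to\theta_*$ in $\XX$ and
\begin{equation}\label{eq:fail}
\sum_{k=0}^K\|u_{l,k}-u'_{l,k}\|_{H^2}<l^{-1}\|A_l-A_l'\|_{L^2}.
\end{equation}
By compactness, we may assume that $\theta_l'$ converges in $\XX$. Its limit has the same snapshots as $\theta_*$, so it equals $\theta_*$ by regularity.

By \eqref{eq:difference}, for $k\ge1$,
\[
u_k'-u_k=e^{t_kA'}(\rho_0'-\rho_0)+\mathcal M_k(A',\theta)[A'-A].
\]
The first term is bounded in $H^2$ by $C\|\rho_0'-\rho_0\|_{L^2}$. The operator $\mathcal M(A',\theta):\cE^0\to(H^2)^K$ depends continuously in norm on $(A',\theta)$, and it equals $\cD_{\theta_*}$ at $(A_*,\theta_*)$. By Lemma \ref{lem:transport}(b) with $j=0$, $\cD_{\theta_*}$ has closed range and its kernel consists of smooth operators. Regularity shows that this kernel is trivial. Thus $\cD_{\theta_*}$ is bounded below on $\cE^0$, and the operators $\mathcal M(A_l',\theta_l)$ are uniformly bounded below for large $l$. This contradicts \eqref{eq:fail}. \qed

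\subsubsection{Proof of Theorem \ref{thm:rate}}

\textbf{Upper bound.}
By Appendix \ref{sec:pde}, the snapshots are bounded in $H^{s+2}$ uniformly over $\Theta_R$. The Fourier coefficients of $\hat u_k$ with $|\xi|\le L$ are unbiased and have variance $O(1/n)$. Therefore
\[
\E_\theta\|\hat u_k-u_k\|_{H^2}^2\lesssim L^{-2s}+L^{4+d}/n\lesssim n^{-2s/(2s+4+d)} .
\]
For $\theta\in\mathcal U$, Proposition \ref{prop:stab} and \eqref{eq:estimator} give $\|\hat A-A\|_{L^2}\le2C\sum_k\|\hat u_k-u_k\|_{H^2}$. This proves the upper bound.

\textbf{Lower bound.}
Let $\Xi=\{\xi\in\Z^d:L\le\xi_i<2L\text{ for all }i\}$. For $\xi\in\Xi$ choose a unit vector $v_\xi$, orthogonal to $\xi$ if $d\ge2$. For $\beta\in\{0,1\}^\Xi$ and a small constant $c>0$, put
\[
E_\beta=cL^{-s-d/2}\sum_{\xi\in\Xi}\beta_\xi\cos(\xi\cdot x)\,v_\xi\cdot\nabla .
\]
Then $\|E_\beta\|_{H^s}\lesssim c$, so the parameters $\theta_\beta=(A_*+E_\beta,\rho_{0,*})$ lie in $\mathcal U$. Also $\|E_\beta\|_{H^{-2}}\lesssim cL^{-s-2}$.

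Apply \eqref{eq:difference} with the smooth operator $A_*$ in the left resolvent. This resolvent maps $H^{-2}$ to $L^2$, and multiplication by $C^2$ functions is bounded on $H^{-2}$. We obtain $\|u_{\beta,k}-u_{*,k}\|_{L^2}\lesssim cL^{-s-2}$. The $u_{*,k}$ are bounded below, so the Kullback--Leibler divergence between the laws of the data satisfies
\[
KL(\theta_\beta,\theta_*)\le n\sum_{k=1}^K\int\frac{(u_{\beta,k}-u_{*,k})^2}{u_{*,k}}\lesssim c^2nL^{-2s-4}\le c^2L^d .
\]
By the Varshamov--Gilbert lemma \cite[Lemma 2.9]{Ts}, there are at least $2^{L^d/8}$ vectors $\beta$, together with $\beta=0$, whose pairwise Hamming distances are at least $L^d/8$. The corresponding operators are separated in $L^2$ by a multiple of $cL^{-s}$. For small $c$, the divergences are at most a tenth of the logarithm of the number of hypotheses. Fano's inequality in the form of \cite[Theorem 2.5]{Ts} then bounds the minimax risk below by a multiple of $L^{-s}$. \qed

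\section{PDE Regularity}\label{sec:pde}

We use the classical resolvent estimate for elliptic operators, see \cite{A} and \cite[Chapter 3]{L}.

\begin{proposition}\label{prop:resolvent}
Let $s>d/2$ be an integer, $A\in\cA^s$ and $j\in\{0,s\}$. There are $\omega\in\R$, $\vartheta>\pi/2$ and $C$ such that, whenever $|\arg(z-\omega)|\le\vartheta$, the map $z-A:H^{j+2}\to H^j$ is invertible and
\[
\|(z-A)^{-1}f\|_{H^{j+2}}+|z-\omega|\,\|(z-A)^{-1}f\|_{H^j}\le C\|f\|_{H^j}.
\]
The constants depend only on $d$, $s$, a bound on $\|A\|_{H^s}$ and the ellipticity constant. If $A$ is smooth, the same holds for $A$ and $A^*$ and for every $j\in\Z$, with constants depending on $A$ and $j$.
\end{proposition}

The cited references give the case $j=0$. The other cases follow by commuting derivatives through the equation, and by duality for $j<0$. For $j=s$ one uses the Sobolev product estimate $\|[\partial^\beta,A]u\|_{L^2}\le C\|A\|_{H^s}\|u\|_{H^{s+2-\varepsilon}}$, which holds for $|\beta|\le s$ and some $\varepsilon>0$.

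With $\Gamma$ the boundary of the sector, we have for $t>0$
\begin{equation}\label{eq:contour}
e^{tA}\rho_0=\frac1{2\pi i}\int_\Gamma e^{tz}(z-A)^{-1}\rho_0\,dz .
\end{equation}
By a Neumann series, the same contour serves for all nearby operators. Hence $(t,A,\rho_0)\mapsto e^{tA}\rho_0$ is analytic from $(0,\infty)\times\cA^s\times H^s$ to $H^{s+2}$. The resolvent identity gives
\begin{equation}\label{eq:difference}
\begin{split}
(e^{t_kA'}-e^{t_kA})\rho_0&=\mathcal M_k(A',\theta)[A'-A],\\
\mathcal M_k(A',\theta)[E]&=\frac1{2\pi i}\int_\Gamma e^{t_kz}(z-A')^{-1}E(z-A)^{-1}\rho_0\,dz .
\end{split}
\end{equation}
For $\theta\in\cA^r\times H^r$, the function $(z-A)^{-1}\rho_0$ is bounded in $H^{r+2}\subseteq C^4$ along $\Gamma$. So $\mathcal M_k(A',\theta)$ is bounded from $\cE^0$ to $H^2$, and it depends continuously in norm on $(A',\theta)\in\cA^r\times\cA^r\times H^r$.

\begin{lemma}\label{lem:duhamel}
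Estimate \eqref{eq:gain} holds for every $\theta\in\Theta$ and every integer $j\ge0$.
\end{lemma}

\begin{proof}
The solution $\rho$ is smooth on $[0,t_K]\times\Omega$. Hence $h_t=Y\rho_t$ is bounded in $C^2([0,t_K],H^j)$ by $C\|Y\|_{H^j}$. Let $w_t=\int_0^te^{(t-t')A}h_{t'}\,dt'$. Then
\[
\partial_tw_t=e^{tA}h_0+\int_0^te^{(t-t')A}\partial_th_{t'}\,dt',\qquad Aw_t=\partial_tw_t-h_t .
\]
By elliptic regularity, $\|w_t\|_{H^{j+2}}\le C\|h\|_{C^1([0,t_K],H^j)}$. Apply the same bound to the integral in the formula for $\partial_tw$, and apply \eqref{eq:contour} to $e^{t_kA}h_0$. This gives $\|\partial_tw_{t_k}\|_{H^{j+2}}\le C\|Y\|_{H^j}$. Finally, $w_{t_k}=\cD_{\theta,k}Y$ and $\partial_tw_{t_k}=A\cD_{\theta,k}Y+Yu_k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} S. Agmon. On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems. \textit{Comm. Pure Appl. Math.} 15 (1962).
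\bibitem{ABJN} G. S. Alberti, D. Barnes, A. Jambhale and R. Nickl. On low frequency inference for diffusions without the hot spots conjecture. arXiv:2410.19393.
\bibitem{AC} G. S. Alberti and Y. Capdeboscq. Combining the Runge approximation and the Whitney embedding theorem in hybrid imaging. \textit{Int. Math. Res. Not.} (2022).
\bibitem{BU} G. Bal and G. Uhlmann. Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions. \textit{Comm. Pure Appl. Math.} 66 (2013).
\bibitem{B} V. I. Bogachev. \textit{Gaussian Measures}. American Mathematical Society, 1998.
\bibitem{CY} M. Choulli and M. Yamamoto. Generic well-posedness of an inverse parabolic problem: the H\"older-space approach. \textit{Inverse Problems} 12 (1996).
\bibitem{G24} V. Guan, J. Janssen, H. Rahmani, A. Warren, S. Zhang, E. Robeva and G. Schiebinger. Identifying drift, diffusion, and causal structure from temporal snapshots. arXiv:2410.22729.
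\bibitem{G25} V. Guan, J. Janssen, N. Lanzetti, A. Terpin, G. Schiebinger and E. Robeva. Gradient-flow SDEs have unique transient population dynamics. Preprint, 2025.
\bibitem{HS} L. P. Hansen and T. J. Sargent. The dimensionality of the aliasing problem in models with rational spectral densities. \textit{Econometrica} 51 (1983).
\bibitem{HGJ} T. Hashimoto, D. Gifford and T. Jaakkola. Learning population-level diffusions with generative RNNs. \textit{Proc. ICML} (2016).
\bibitem{H} D. Henry. \textit{Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations}. Cambridge University Press, 2005.
\bibitem{I} V. Isakov. Inverse parabolic problems with the final overdetermination. \textit{Comm. Pure Appl. Math.} 44 (1991).
\bibitem{J} A. Jambhale. Posterior consistency under dependent errors in non-linear inverse problems with applications to time evolution equations. arXiv preprint, October 2026.
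\bibitem{LZKS} H. Lavenant, S. Zhang, Y.-H. Kim and G. Schiebinger. Toward a mathematical theory of trajectory inference. \textit{Ann. Appl. Probab.} 34 (2024).
\bibitem{L} A. Lunardi. \textit{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.
\bibitem{SD} R. Schwank and M. Drton. Non-parametric recovery of causal diffusion mechanisms from steady-state observations. arXiv:2606.30467.
\bibitem{S} E. D. Sontag. For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \textit{J. Nonlinear Sci.} 12 (2002).
\bibitem{T} F. Takens. Detecting strange attractors in turbulence. \textit{Lecture Notes in Math.} 898, Springer, 1981.
\bibitem{Ts} A. B. Tsybakov. \textit{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{W} C. Weinreb, S. Wolock, B. K. Tusi, M. Socolovsky and A. M. Klein. Fundamental limits on dynamic inference from single-cell snapshots. \textit{Proc. Natl. Acad. Sci. USA} 115 (2018).
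\end{thebibliography}

\end{document}
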